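# Simplex and cube faces of edge-simple polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kalai's cube–simplex conjecture for edge-simple polytopes: in dimension at least $40(2k+3)^3\ell$, such a polytope has an $\ell$-simplex or a combinatorial $k$-cube as a face. For simple polytopes, dimension $1000k\ell$ suffices, which determines the threshold up to an absolute constant factor. The proofs compare weighted incidence counts and bound the exceptional terms through the geometry of vertex links.

## 1. Introduction

Polytopes of high dimension are combinatorially very diverse, but their low-dimensional faces cannot all be complicated. By Euler's formula, every 3-polytope has a face with at most five sides. Kalai [6] proved that every polytope of dimension at least five has a triangular or quadrilateral 2-face. His *cube–simplex conjecture* asserts that, for all $k,\ell\geq2$, every polytope of sufficiently large dimension has an $\ell$-simplex or a $k$-cube as a face. Here and below, a cube is a combinatorial cube. Partial results on 3-faces were obtained by Meisinger, Kleinschmidt and Kalai [8].

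An $n$-polytope is *simple* if each vertex lies in exactly $n$ facets, and *edge-simple* if each edge lies in exactly $n-1$ facets. The second class also contains the hypersimplices, the pyramids over simple polytopes and the finite-volume hyperbolic Coxeter polytopes. Let $d_{\rm s}(\ell,k)$ and $d_{\rm e}(\ell,k)$ be the least dimensions from which the conclusion of the conjecture holds in these two classes.

Kalai obtained $d_{\rm s}(2,k)\leq2k^2$. The closest earlier work known to us is that of De Loera, Fang, Guo, Lu and Zheng [3]. They proved that $d_{\rm s}(\ell,k)$ is finite, with an upper bound of order $k^22^k\ell$ and a lower bound of order $k\ell$. (We quote that preprint from memory, for comparison only.) Our main results pass to the edge-simple class and close this exponential gap.

**Theorem 1.1.** *Let $k,\ell\geq2$. Every edge-simple polytope of dimension at least $40(2k+3)^3\ell$ has an $\ell$-simplex or a $k$-cube as a face.*

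**Theorem 1.2.** *For all $k,\ell\geq2$,*
$$(k-1)(\ell-1)<d_{\rm s}(\ell,k)\leq1000\,k\ell .$$

We give two approaches. The first weights planar angles. It proves that $d_{\rm e}(\ell,k)$ is finite and that, without $\ell$-simplices, a random $k$-face through a random edge is a cube with probability tending to one (Theorem 4.1). The second weights incidences of faces with their facets and yields the stated bounds.

Our starting point is the recent dimension bound of Guo and Zheng [4] for hyperbolic Coxeter polytopes. They compare a weight summed over faces with the same weight summed over vertices or edges. Instead of discarding the contributions of nonsimple vertices to Timorin's identities [12], they keep them and evaluate them as averages over the $g$-vectors of the links. In their setting the links are products of simplices, and Coxeter diagrams control the small faces.

In Part 1 we apply this retained term to arbitrary simple links. The absence of large simplices replaces the Coxeter diagrams. It forces the corners of a typical triangle to be so degenerate that the retained term cancels the deficit of that triangle. A second-order term remains, and it shows that triangles are rare.

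In Part 2 we keep the comparison between a facewise lower bound, exceptional incidences and a global average, but use faces of large dimension. The average is supplied by the Nikulin–Khovanskii inequality [7, 9]. Exceptional incidences are counted by passing to a facet and recording a little extra data, in the spirit of Razborov's proof of the switching lemma [10]. For Theorem 1.2, a face with $\varphi$ facets receives weight $2^{-\varphi}$.

Better constants are available when triangles are excluded. Blind and Blind [2] showed that a $K$-polytope without triangular faces has at least $2K$ facets, with equality only for the cube. We prove a stability version and deduce $d_{\rm e}(2,k)\leq12k$. We do not prove the conjecture for arbitrary polytopes, for which we lack a substitute for the Nikulin–Khovanskii inequality. We also do not determine the order of $d_{\rm e}(\ell,k)$ in $k$ when $\ell\geq3$.

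Section 2 collects the tools shared by both parts. In Part 1, Section 3 compares the planar-angle weights and Section 4 deduces the density theorem. In Part 2, Section 5 proves Theorem 1.1, Sections 6 and 7 prove Theorem 1.2, and Section 8 treats polytopes without triangles.

## 2. Preliminaries

### 2.1. Combinatorics of edge-simple polytopes

Let $P$ be an edge-simple $n$-polytope, with $f_i$ faces of dimension $i$. The faces containing a given face of positive dimension form a Boolean lattice. Hence the faces of $P$ are edge-simple and its vertex links are simple. For $i\geq1$, each $i$-face lies in $n-i$ faces of dimension $i+1$. If $P$ is simple, this also holds for $i=0$. We call $P$ *$\ell$-free* if none of its faces is an $\ell$-simplex.

Write $\varphi(G)$ for the number of facets of a face $G$, with $\varphi=0$ for a vertex. Two facets of $G$ are *adjacent* if they share a ridge of $G$; the endpoints of an edge are regarded as nonadjacent. Nonadjacent facets share at most one vertex, and they are disjoint if $G$ is simple. Let $\deg_G H$ count the facets of $G$ that are distinct from and nonadjacent to the facet $H$. Then
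$$\varphi(H)=\varphi(G)-1-\deg_G H. \tag{2.1}$$

If $\dim G\geq2$, each facet of $G$ is cut out by a unique facet of $P$. Let $N(G)$ be the set of these facets of $P$. Then $N(H)\subseteq N(G)$ whenever $H\subseteq G$. For simple $P$, the same holds in dimension one.

Let $\bar\varphi_K$ be the average of $\varphi$ over the $K$-faces. For even $n$ and $2\leq K\leq n/2$, the Nikulin–Khovanskii inequality [7, 9] for edge-simple polytopes states that
$$\bar\varphi_K<\frac{K(n-K+1)}{n/2-K+1}=2K+\frac{K(K-1)}{n/2-K+1}. \tag{2.2}$$
Since $\bar\varphi_Kf_K=(n-K+1)f_{K-1}$, this is equivalent to
$$\frac{f_{K-1}}{f_K}<\frac{K}{n/2-K+1}. \tag{2.3}$$

### 2.2. The $h$-numbers of vertex links

Let $L$ be a simple $(n-1)$-polytope, with edges oriented by a generic linear function. The number $h_i$ of vertices with $i$ descending edges does not depend on the function, and $h_i=h_{n-1-i}$. For $0\leq j\leq(n-1)/2$, put
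$$g_j=h_j-h_{j-1},\qquad D_j=n-2j,$$
where $h_{-1}=0$. Stanley's theorem [11] gives $g_j\geq0$. Thus the $h$-vector is a sum of strings of ones, with $g_j$ strings occupying the positions $j,\ldots,n-1-j$. In particular,
$$\sum_j g_jD_j=f_0(L). \tag{2.4}$$

**Lemma 2.1.** *A hyperplane containing no vertex of $L$ cuts at most $\frac14\sum_jg_jD_j^2$ edges. If $L$ has $\tau$ triangular faces, then*
$$\sum_jg_jD_j^3\leq(3n-2)f_0(L)+6\tau .$$

*Proof.* After a small perturbation, the hyperplane is a level set of the orienting function. Let $X(z)$ be the number of descending edges at a vertex $z$ minus the number of ascending edges. Summing $X$ above the hyperplane, or $-X$ below it, counts the cut edges. Their number is therefore at most $\frac12\sum_z|X(z)|$.

Along a string of length $D$, the values of $X$ are $D-1,D-3,\ldots,1-D$. Their absolute values sum to at most $D^2/2$, which proves the first assertion. Their squares sum to $D(D^2-1)/3$.

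Now expand $X(z)^2$ over pairs of edges at $z$. An $m$-gon has two corners at which both edges point the same way, and $m-2$ other corners. Hence
$$\tfrac13\sum_jg_jD_j(D_j^2-1)=(n-1)f_0(L)+2\sum_{\dim F=2}\bigl(4-f_0(F)\bigr).$$
The last sum is at most $\tau$. Together with (2.4), this gives the second assertion. ∎

### 2.3. Recognizing simplices and cubes

**Lemma 2.2.** *Suppose $\ell$ edges at a simple vertex $v$ of a polytope end in a common face not containing $v$. Then they span an $\ell$-simplex.*

*Proof.* Take a supporting hyperplane defining the common face. The face spanned by the edges lies in their cone at $v$, on the same side of this hyperplane as $v$. That region is the convex hull of $v$ and the other $\ell$ endpoints, so it equals the face. ∎

Fix an edge $e$ of $P$ and an endpoint $v$. Traverse a 2-face $F\supset e$, starting along $e$ towards $v$. Let $A_F,B_F\in N(F)$ cut out the first and second sides after $e$. Neither of them contains $e$, and $v\notin B_F$.

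**Lemma 2.3.** *If $P$ is $\ell$-free, at most $\ell-1$ of the 2-faces containing $e$ have the same pair $(A_F,B_F)$.*

*Proof.* Suppose $\ell$ of them have the pair $(A,B)$, and let $G$ be the $(\ell+1)$-face that they span. The link of $v$ in $G$ is a simple $\ell$-polytope. All edges at its vertex corresponding to $e$ end in the face determined by $A$. By Lemma 2.2 this link is a simplex, so $v$ is simple in $G$. The $\ell$ edges of $G$ at $v$ other than $e$ end in $B$. By Lemma 2.2 again, they span an $\ell$-simplex. ∎

**Lemma 2.4.** *Suppose the facets of a $K$-polytope $G$ are divided into at most $K$ classes, each with one or two members.*

*(i) If facets in the same class are disjoint, then $G$ is a cube.*

*(ii) If facets in the same class share at most one vertex, then $G$ has a cube face of dimension $K-1-\lceil\log_2K\rceil$, provided this number is at least two.*

*Proof.* (i) A vertex lies in at least $K$ facets and in at most one from each class. Thus there are $K$ classes and $G$ is simple. An edge leaving a facet must end on the other member of its class. It follows that all $2^K$ choices of one facet from each class give vertices. The vertex–facet incidences are therefore those of the cube.

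(ii) Call a vertex *special* if it lies in both members of a class. There are $t\leq K$ special vertices. A facet of dimension at least two inherits the hypothesis from the other classes, and it acquires no new special vertices.

Since $\varphi(G)>K$, some class has two members. One of them contains at most $\lceil t/2\rceil$ special vertices. After passing to such a facet $\lceil\log_2K\rceil$ times, at most one special vertex remains. Pass to a facet missing it and apply (i). ∎

### 2.4. The first vertex off a facet

The following device adapts an argument of Blind and Blind [2]. Let $A,B$ be distinct facets of any polytope, defined by affine functions $x_A,x_B\geq0$. Choose a generic affine function $\lambda$ that is positive on the polytope, and a small $\epsilon>0$. Order the vertices outside $A$ by the values of
$$\frac{x_A}{x_B+\epsilon\lambda}.$$
These values are distinct, and the vertices in $B\setminus A$ come last. We fix one such *$(A,B)$-order* for each ordered pair of facets.

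**Lemma 2.5.** *Let $G$ be a face meeting $A$ but not contained in it, and let $z$ be its first vertex outside $A$. The edges of $G$ from $z$ to $A$ form a nonempty connected set of vertices in the link of $z$ in $G$. A face of $G$ through $z$ that contains none of these edges is disjoint from $A$.*

*Proof.* After a projective transformation, the ordering function is affine. Its minimum value zero is attained exactly on $A$. The edges from $z$ to $A$ are precisely the descending edges of $G$ at $z$, and at least one exists. They are the vertices of the link in an open half-space, so they induce a connected subgraph. On a face through $z$ with no descending edge at $z$, the function is minimal at $z$ and hence positive. ∎

# Part 1. Planar angles and retained link terms

## 3. The facewise–vertexwise comparison

In this part $P$ is edge-simple and $\ell$-free, and $n\geq3$. A *corner* is a pair $(F,v)$ consisting of a 2-face and one of its vertices. The corners at $v$ are the edges of the link $L_v$. There are $(n-1)f_1$ corners in total.

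Give $(F,v)$ the weight $t(F,v)$, defined as the proportion of the $n-2$ three-dimensional faces containing $F$ in which $v$ is simple. Equivalently, the corresponding edge of $L_v$ lies in $(n-2)t(F,v)$ triangles.

Let $\alpha$ be the proportion of corners in triangles, and $\beta$ the proportion in polygons with at least five sides. Let $s$ and $\kappa$ be the averages over all corners of $1-t(F,v)$ and $1-2/f_0(F)$, respectively. Then
$$2\kappa\geq1-\frac\alpha3+\frac\beta5>0. \tag{3.1}$$

### 3.1. The retained link term

**Lemma 3.1.** *We have $4\kappa^2\leq1-s+4/(n-1)$.*

*Proof.* Choose a generic linear function on $P$. An $m$-gon has $m-2$ corners at which the function is not extremal on that polygon. Such corners at $v$ are the edges of $L_v$ cut by the level hyperplane through $v$. Lemma 2.1 gives
$$(n-1)f_1\kappa=\sum_{\dim F=2}\bigl(f_0(F)-2\bigr)\leq\frac14\sum_v\sum_jg_j(L_v)D_j^2. \tag{3.2}$$
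For even $n$, this is a rearrangement of the retained-cusp inequality in [4, Section 8.1]. The derivation by hyperplane sections follows Khovanskii [7].

Summing (2.4) and the second assertion of Lemma 2.1 over the vertices gives
$$\sum_{v,j}g_jD_j=2f_1,\qquad
\sum_{v,j}g_jD_j^3\leq2f_1\bigl(3n-2+(n-1)(n-2)(1-s)\bigr).$$
Since $g_j\geq0$, the Cauchy–Schwarz inequality and (3.2) yield
$$4(n-1)^2\kappa^2\leq3n-2+(n-1)(n-2)(1-s).$$
Divide by $(n-1)^2$ and use $3n-2\leq4(n-1)$. ∎

### 3.2. Triangles

**Lemma 3.2.** *We have $s\geq\frac23\alpha-(\ell-1)/(n-1)$.*

*Proof.* Fix an edge $e=vv'$. Partition its $n-1$ incident 2-faces into *blocks at $v$*, according to the facet $A_F$. Two edges at a vertex of the simple polytope $L_v$ span a triangle exactly when they end on the same new facet. Hence $t(F,v)=(|S|-1)/(n-2)$ for $F$ in a block $S$. Define the blocks at $v'$ in the same way.

If $F$ is a triangle, then $B_F$ cuts out its other side at $v'$. By Lemma 2.3, a block $S$ at $v$ and a block $S'$ at $v'$ share at most $\ell-1$ triangles. Therefore
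$$\sum_{\substack{F\supset e\\ F\text{ a triangle}}}t(F,v)\,t(F,v')
\leq(\ell-1)\sum_{S,S'}\frac{(|S|-1)(|S'|-1)}{(n-2)^2}\leq\ell-1. \tag{3.3}$$

The three corner weights of a triangle satisfy
$$\sum_{i=1}^3(1-t_i)\geq2-(t_1t_2+t_2t_3+t_3t_1).$$
Indeed, both sides are multilinear, and the inequality holds on $\{0,1\}^3$. There are $\alpha(n-1)f_1/3$ triangles. Sum over them, apply (3.3) at each edge, and divide by $(n-1)f_1$. ∎

### 3.3. The comparison

**Proposition 3.3.** *With $\varepsilon=(\ell+3)/(n-1)$, we have $\alpha+\beta+s\leq11\sqrt\varepsilon$.*

*Proof.* We may assume $\varepsilon\leq1$. Squaring (3.1) and applying Lemma 3.1 gives
$$\Bigl(s-\frac23\alpha\Bigr)+\frac25\beta+\Bigl(\frac\alpha3-\frac\beta5\Bigr)^2\leq\frac4{n-1}. \tag{3.4}$$
By Lemma 3.2, the last two terms on the left sum to at most $\varepsilon$. Thus $\beta\leq\frac52\varepsilon$ and $\alpha\leq3\sqrt\varepsilon+\frac32\varepsilon$. Returning to (3.4), we obtain $s\leq\frac23\alpha+\varepsilon\leq2\sqrt\varepsilon+2\varepsilon$. The three bounds sum to $5\sqrt\varepsilon+6\varepsilon$. ∎

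## 4. The density of cubes

**Theorem 4.1.** *Let $P$ be an $\ell$-free edge-simple $n$-polytope, and let $3\leq k\leq n$. Choose an edge uniformly, and then a $k$-face containing it uniformly. The probability that this face is not a cube is at most*
$$11\cdot2^kk!\,\sqrt{\frac{\ell+3}{n-1}} .$$

*Proof.* Choose uniformly a flag $\Phi=(F_0\subset\cdots\subset F_k)$ with $\dim F_i=i$. Its last face has the stated distribution. Call $\Phi$ *cubical* if $F_2$ is a quadrilateral and $F_0$ is simple in $F_3$. By Proposition 3.3, this fails with probability at most $11\sqrt\varepsilon$.

For $0\leq i<k$, let $r_i$ be the involution on flags that changes only $F_i$. The involutions $r_i,r_j$ commute when $|i-j|\geq2$. Edge-simplicity gives $(r_{i-1}r_i)^3=1$ for $i\geq3$. A cubical flag is also fixed by $(r_0r_1)^4$ and $(r_1r_2)^3$. Thus all defining relations of the Coxeter group $W$ of type $B_k$ hold at a cubical flag.

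Fix a reduced word for each $w\in W$, and let $\Phi w$ be the flag obtained by applying it. Each $\Phi w$ is uniformly distributed. Except with probability at most $11\cdot2^kk!\sqrt\varepsilon$, all these flags are cubical. Assume that this is so.

Any two reduced words for an element are related by braid moves [1, Theorem 3.3.1]. Induction on length therefore shows that $\Phi w$ does not depend on the reduced word. Consequently $\{\Phi w:w\in W\}$ is closed under every $r_i$. By flag-connectedness, it contains every flag of $F_k$.

Each vertex link of $F_k$ is now a simple polytope with only triangular 2-faces, so it is a simplex by Lemma 2.2. Thus $F_k$ is simple and all its 2-faces are quadrilaterals. Such a polytope is a cube, by induction from the fact that a simple polytope of dimension at least three with cubical facets is a cube [13, Exercise 0.1]. ∎

# Part 2. Weights on facets

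## 5. The bound $n<40(2k+3)^3\ell$

Put $K=2k+3$. To prove Theorem 1.1, we may pass to a face and assume that $P$ is an $\ell$-free edge-simple polytope of dimension exactly $n=40K^3\ell$.

### 5.1. Exceptional facets

Order the edges of $P$ linearly and choose an endpoint of each. Let $e(G)$ denote the first edge of a face $G$.

For a facet $H$ of a $K$-face $G$, there is a unique 2-face $F$ with $e(H)\subset F\subset G$ and $F\not\subset H$. Call $H$ *exceptional in $G$* if both $A_F$ and $B_F$ belong to $N(H)$. Let $b(G)$ count the exceptional facets of $G$.

**Lemma 5.1.** *A nonexceptional facet $H$ of $G$ has a nonadjacent partner $H'$. The partners can be chosen so that the pairs $\{H,H'\}$ with $H\supset e(G)$ have no common members. In particular,*
$$\varphi(G)\geq2\bigl(K-1-b(G)\bigr).$$

*Proof.* One of $A_F,B_F$ belongs to $N(G)\setminus N(H)$. It cuts out a facet $H'$ of $G$ that does not contain $e(H)$ and is not adjacent to $H$.

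Exactly $K-1$ facets $H_i$ of $G$ contain $e(G)$, and they satisfy $e(H_i)=e(G)$. The 2-face $F_i$ associated with $H_i$ lies in $H_j$ for every $j\neq i$. Since $N(F_i)\subseteq N(H_j)$, the partner $H_i'$ is adjacent to $H_j$. Hence the partners are distinct. None of them contains $e(G)$, so none equals any $H_j$. ∎

**Lemma 5.2.** *Some $K$-face $G$ satisfies $\varphi(G)\leq2K$ and $b(G)=0$.*

*Proof.* A $(K-1)$-face $H$ and the associated 2-face $F$ determine $G$. By Lemma 2.3, $H$ is exceptional in at most $(\ell-1)\varphi(H)^2$ faces $G$. Consequently
$$\sum_{\varphi(G)\leq2K}b(G)\leq4K^2(\ell-1)f_{K-1}.$$

Suppose the assertion fails. Whenever $\varphi(G)\leq2K$, we then have $b(G)\geq1$, and Lemma 5.1 gives $\varphi(G)\geq2K+1-5b(G)$. Averaging and using (2.3), we obtain
$$\bar\varphi_K\geq2K+1-\frac{20K^3(\ell-1)}{n/2-K+1}.$$
This contradicts (2.2), because $n/2-K+1>20K^3(\ell-1)+K(K-1)$. ∎

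### 5.2. Extracting a cube

*Proof of Theorem 1.1.* Take $G$ as in Lemma 5.2. By Lemma 5.1, its facets consist of $K-1$ nonadjacent pairs and at most two further facets. Moreover, every facet has a nonadjacent partner.

If there is at most one further facet, or if the two further facets are nonadjacent, then $G$ satisfies the hypothesis of Lemma 2.4(ii).

Otherwise, a further facet $Y$ is nonadjacent to a member $X$ of one of the pairs. The facets of $X$ are cut out by the other $K-2$ pairs and by the further facet distinct from $Y$. Hence $X$ satisfies that hypothesis in dimension $K-1$.

In either case, Lemma 2.4(ii) applies in some dimension $K'\in\{2k+2,2k+3\}$. For both values, $K'-1-\lceil\log_2K'\rceil\geq k$. Thus $P$ has a $k$-cube. ∎

## 6. Weights and facewise estimates for simple polytopes

In this section $P$ is simple and $\ell$-free, and it has no $k$-cube face. For a face $G$, define
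$$\omega(G)=2^{-\varphi(G)},\qquad \sigma(G)=\sum_{H\text{ a facet of }G}2^{\deg_GH-1}.$$
For a $K$-cube one has $\sigma=2K$. We shall show that the absence of $k$-cubes forces a larger value, apart from two kinds of exceptional incidence.

Put
$$Z_K=\sum_{\dim G=K}\omega(G),\qquad T_K=\sum_{\dim G=K}\omega(G)\sigma(G).$$
By (2.1), a facet $H$ of $G$ satisfies $\omega(H)=2^{1+\deg_GH}\omega(G)$. Counting the incidences $H\subset G$ in both orders gives
$$T_K=\tfrac14(n-K+1)Z_{K-1}\quad(K\geq1),\qquad T_0=0. \tag{6.1}$$
Since $1\leq2\cdot2^{d-1}$ and $d\leq2^{d-1}$ for integers $d\geq0$, we also have
$$\omega(G)\leq\tfrac12\omega(H),\qquad \varphi(G)\leq2\sigma(G),\qquad \sum_H\deg_GH\leq\sigma(G). \tag{6.2}$$

### 6.1. Four local configurations

Order the vertices of $P$ linearly. Let $v$ be the first vertex of a $K$-face $G$, and let $e_1,\ldots,e_K$ be the edges of $G$ at $v$. Let $H_i$ and $H_i'$ be the facets of $G$ that meet $e_i$ only in $v$ and only in its other endpoint, respectively. Each index $i$ has one of the following types.

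- **I.** The facets $H_i,H_i'$ intersect.
- **II.** They are disjoint, and together they contain every vertex of $G$.
- **III.** They are disjoint, some vertex lies on neither, and both have degree one.
- **IV.** They are disjoint, some vertex lies on neither, and at least one has degree at least two.

Write $b_{\rm I}(G)$ and $b_{\rm III}(G)$ for the numbers of indices of types I and III. Set $\gamma_K=3K-\min(K,k)$.

**Lemma 6.1.** *Every $K$-face satisfies $\sigma(G)\geq\gamma_K-3b_{\rm I}(G)-b_{\rm III}(G)$.*

*Proof.* The facet $H_i'$ avoids $v$ and meets $H_j$ for all $j\neq i$. Thus the pairs $\{H_i,H_i'\}$ of types II–IV have no common members. A pair of type II or III contributes at least two to $\sigma(G)$. A pair of type IV contributes at least three.

It remains to bound the number of indices of type II. Suppose there are $k$ of them, and consider the $k$-face spanned by their edges. Each of its vertices lies on one member of each of the $k$ pairs. By simplicity, it has no facets besides those cut out by these pairs. It is then a cube by Lemma 2.4(i), contrary to assumption. Hence at most $\min(K,k)$ indices have type II. ∎

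### 6.2. The exceptional incidences

**Lemma 6.2.** *For $K\geq1$,*
$$\sum_{\dim G=K}\omega(G)b_{\rm I}(G)\leq(\ell-1)T_{K-1},\qquad
\sum_{\dim G=K}\omega(G)b_{\rm III}(G)\leq\tfrac12(\ell-1)T_{K-1}.$$

*Proof.* Neither type occurs when $K=1$, so assume $K\geq2$. Given $(G,i)$, let $A,B$ be the facets of $P$ that cut out $H_i,H_i'$.

*Type I.* Here $B\in N(H_i)$, and $v$ is also the first vertex of $H_i$. The pair $(G,i)$ is recovered from the face $H_i$, the facet $B$, and an edge from $v$ to $B$. By Lemma 2.2, there are at most $\ell-1$ such edges. Thus a fixed $(K-1)$-face $H$ arises at most $(\ell-1)\varphi(H)$ times. The first two inequalities in (6.2) give the assertion.

*Type III.* Let $z$ be the first vertex of $G$ outside $A$ in the $(A,B)$-order. Some vertex of $G$ avoids both facets, so $z\notin B$.

At least two edges of $G$ lead from $z$ to $A$. Indeed, Lemma 2.5 gives at least one. If there were only one, the facet of $G$ at $z$ omitting it would be disjoint from $H_i$. It would differ from $H_i'$, contrary to $\deg_GH_i=1$.

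Choose one of these edges, and let $G^-$ be the facet of $G$ at $z$ omitting it. Then $G^-$ meets $H_i$ through another such edge. It also meets $H_i'$, because $H_i$ is the only facet disjoint from $H_i'$. Hence $A$ and $B$ cut out an ordered pair of disjoint facets of $G^-$.

The face $G^-$ and this pair determine $A$ and $B$. They also determine $z$, which is the first vertex of $G^-$ outside $A$. Finally, $(G,i)$ is recovered by choosing the omitted edge from $z$ to $A$, in at most $\ell-1$ ways. Thus a fixed $G^-$ arises at most $(\ell-1)\sum_H\deg_{G^-}H$ times. The first and third inequalities in (6.2) finish the proof. ∎

Multiply Lemma 6.1 by $\omega(G)$ and sum over the $K$-faces. Lemma 6.2 gives $\gamma_KZ_K\leq T_K+\frac72\ell\,T_{K-1}$. With (6.1) and the convention $Z_{-1}=0$, we obtain
$$\gamma_KZ_K\leq\frac n4Z_{K-1}+\frac{7\ell n}8Z_{K-2}. \tag{6.3}$$

## 7. The bound $n<1000k\ell$

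*Proof of Theorem 1.2.* The product of $k-1$ simplices of dimension $\ell-1$ is simple and has neither an $\ell$-simplex nor a $k$-cube as a face. This proves the lower bound.

For the upper bound, suppose $P$ is as in Section 6, with $n=1000k\ell$. Normalize by
$$u_K=\frac{8^KK!}{n^Kf_0}\,Z_K,\qquad u_0=1,\qquad u_{-1}=0 .$$
We bound $u_{3k}$ from above and from below.

*The upper estimate.* Put $q_K=2K/\gamma_K$, so that $2/3\leq q_K\leq1$. Inequality (6.3) becomes
$$u_K\leq q_K\Bigl(u_{K-1}+\frac{28\ell(K-1)}n\,u_{K-2}\Bigr).$$
Define
$$U_K=\prod_{j=1}^Kq_j\Bigl(1+\frac{42\ell(j-1)}n\Bigr).$$
Since $U_{K-2}\leq\frac32U_{K-1}$, induction gives $u_K\leq U_K$. For $j\geq2k$ we have $q_j=2j/(3j-k)\leq4/5$. Therefore
$$\ln u_{3k}\leq\frac{21\ell(3k)^2}n+k\ln\frac45<(0.189-0.223)k=-0.034\,k. \tag{7.1}$$

*The lower estimate.* Since $f_1=nf_0/2$, inequality (2.3) gives $f_K\geq f_0\binom{n/2}K$. Jensen's inequality gives $Z_K\geq f_K2^{-\bar\varphi_K}$. Together with (2.2), these imply
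$$u_K\geq\Bigl(1-\frac{2K}n\Bigr)^K2^{-K^2/(n/2-K)}.$$
Take $K=3k$ and use $n\geq2000k$. Then
$$\ln u_{3k}\geq3k\ln(0.997)-\frac{9k}{997}\ln2>-0.016\,k,$$
which contradicts (7.1). ∎

## 8. Polytopes without triangles

The next proposition requires no simplicity assumption. The case $\varphi(G)\leq2K$ recovers the facet theorem of [2].

**Proposition 8.1.** *A $K$-polytope $G$ without triangular faces has a cube face of dimension at least $3K-\varphi(G)$.*

*Proof.* We use induction on $K$. The case $K=1$ is immediate. Let $K\geq2$ and fix a facet $H$.

Apply Lemma 2.5 with $A=H$ and any second facet $B$. If two edges led from $z$ to $H$, connectedness would give two such edges in a common 2-face. That face would be a triangle. Thus there is exactly one such edge. Any facet at $z$ omitting it is disjoint from $H$. Let $H'$ be such a facet.

Suppose first that some vertex lies on neither $H$ nor $H'$. Repeating the argument with $B=H'$ gives a second facet disjoint from $H$. Then $\varphi(H)\leq\varphi(G)-3$, and the induction hypothesis for $H$ proves the assertion.

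Now suppose every vertex lies on $H$ or $H'$. At a vertex of either facet, the edges leading to the other facet are the vertices of the link outside one facet of the link. They form a nonempty connected set, so the absence of triangles again leaves exactly one edge. These edges match the vertices of $H$ with those of $H'$.

Each vertex link of $G$ is consequently a pyramid whose apex is the matching edge. Every nonempty face of $H$ is therefore the intersection with $H$ of a unique face not contained in $H$. The vertices of that face are the given vertices and their matches. The same holds for $H'$, so $G$ is combinatorially a prism over $H$.

In this case $\varphi(H)=\varphi(G)-2$. By induction, $H$ has a cube face of dimension at least $3K-\varphi(G)-1$. The prism over it is the required cube. ∎

**Theorem 8.2.** *Every edge-simple polytope of dimension at least $12k$ has a triangle or a $k$-cube as a face.*

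*Proof.* We may assume $n=12k$ and that there are no triangles. By (2.2), some $2k$-face has fewer than $2k(10k+1)/(4k+1)<5k$ facets. Apply Proposition 8.1 to this face. ∎
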